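# A short proof that ratios of harmonic functions of jump processes have boundary limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Juszczyszyn and Kwaśnicki proved that, for a wide class of Markov processes with jumps, the ratio of two positive harmonic functions has a limit at every boundary point of an arbitrary open set. We give a short proof of their theorem, including the formula for the limit. The main observation is that the boundary Harnack inequality remains true, at small scales, for a function that is nonnegative near the point and only positive *on average* elsewhere. The proof needs neither oscillation reduction nor the distinction between accessible and inaccessible points. It also shows that three of the five hypotheses of the theorem can be dropped.

## 1. Setting and statement

We use the setting of [BKK15] and [JK]. Let $(\mathfrak X,d,m)$ be a metric measure space in which bounded closed sets are compact and $m$ has full support. Let $R_0\in(0,\infty]$ be such that no ball of radius less than $2R_0$ is the whole space. We write $a\approx_c b$ for $c^{-1}b\le a\le cb$. The standing assumptions are the following.

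- **(A)** $X$ and $\hat X$ are Hunt processes in duality with respect to $m$. Both are Feller and strong Feller, and semipolar sets are polar.
- **(B)** If $F\subset U$, with $F$ compact and $U$ open, there is a function $\varphi$ in the domains of both Feller generators $\mathcal A,\hat{\mathcal A}$ such that $\mathbf 1_F\le\varphi\le\mathbf 1_U$ and $m(\partial\{\varphi>0\})=0$.
- **(C)** The Lévy kernels have densities $\nu(x,y)=\hat\nu(y,x)>0$. For $x_0\in\mathfrak X$ and $0<r<s<R_0$ there is $c=c(x_0,r,s)$ such that $\nu(z,y)\approx_c\nu(x_0,y)$ whenever $z\in B(x_0,r)$ and $y\notin B(x_0,s)$. The same holds for $\hat\nu$.
- **(D)** For $x_0\in\mathfrak X$ and $0<r<s<t<R_0$, the Green functions of $B(x_0,t)$ for $X$ and $\hat X$ are bounded on $B(x_0,r)\times B(x_0,s)^c$.

By its definition [BKK15, (2.4)], $\nu(z,y)\,m(dy)$ is, for every $z$, a Radon measure on $\mathfrak X\setminus\{z\}$, and
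$$
\int\varphi(y)\nu(z,y)\,m(dy)=\mathcal A\varphi(z),\qquad z\notin\operatorname{supp}\varphi, \tag{1}
$$
for compactly supported $\varphi$ in the domain of $\mathcal A$.

**Notation.** Fix a point $x_0$ and an open set $D$. Put $B_r=B(x_0,r)$, $D_r=D\cap B_r$ and $\tau_r=\inf\{t\ge0:X_t\notin D_r\}$. All functions vanish at the cemetery state. Define
$$
P_ru(x)=\mathbf E_xu(X_{\tau_r}),\qquad 
N_su(z)=\int_{B_s^c}u(y)\nu(z,y)\,m(dy),\qquad 
M_su=N_su(x_0).
$$
Let $\mathcal H_r$ be the set of functions $u:\mathfrak X\to[0,\infty)$ that vanish on $B_r\setminus D$ and are regular harmonic in $D_r$, meaning that $P_ru=u$. By the strong Markov property, $\mathcal H_R\subset\mathcal H_r$ for $r\le R$. If $x\in D_r$ and $r<R_0$, then $0<\mathbf E_x\tau_r<\infty$, by right-continuity of paths and [BKK15, Proposition 2.1].

**Quoted results.** We use the same two starting points as [JK]. The first is the Ikeda–Watanabe formula [BKK15, (2.12)]. For $u\ge0$ and $r<s<R_0$,
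$$
P_r(u\mathbf 1_{B_s^c})(x)=\mathbf E_x\int_0^{\tau_r}N_su(X_t)\,dt,\qquad x\in B_s. \tag{IW}
$$
The second is the boundary Harnack inequality [BKK15, Lemma 3.2 and Theorems 3.4, 3.5]. For $4r<R_0$ there is $C=C(x_0,r)$ such that, for every open $D$ and every $u\in\mathcal H_{4r}$,
$$
u(x)\approx_C\mathbf E_x\tau_{2r}\cdot M_{3r}u,\qquad x\in D_r. \tag{H}
$$

The main theorem of Juszczyszyn and Kwaśnicki [JK, Theorem 3.1] has five hypotheses:

- (i) assumptions (A)–(D) hold;
- (ii) $c(x_0,r,s)\to1$ as $r\to0$, for fixed $s$;
- (iii) $c(x_0,r,2r)$ is bounded in $r$;
- (iv) $M_r1/M_{2r}1$ is bounded in $r$;
- (v) the constant $C(x_0,r)$ in (H) is bounded in $r$.

We prove its conclusion from (i) and (v) alone.

**Theorem 1.** *Assume (i) and (v). Let $D$ be open, $x_0\in\overline D$ and $R>0$. Let $f,g\in\mathcal H_R$, and suppose that neither vanishes identically on $D_R$. Then $f,g>0$ on $D_R$, and*
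$$
\lim_{D\ni x\to x_0}\frac{f(x)}{g(x)}
=\lim_{r\to0}\frac{\int_{B_r^c}f(y)\nu(x_0,y)\,m(dy)}{\int_{B_r^c}g(y)\nu(x_0,y)\,m(dy)} .
$$
*Both limits exist and are finite and positive.*

In [JK] the excluded case is worded as "zero everywhere in $D$". This agrees with our wording under the convention $D\subset B_R$ of their Section 4.

## 2. Earlier proofs, and what is new

For the isotropic stable process, boundary limits were obtained in Lipschitz domains by Bogdan [B97, B99] and by Chen and Song [CS]. Bogdan, Kulczycki and Kwaśnicki [BKK08] treated arbitrary open sets. Their method was extended to the present setting in [JK] and, in closely related form, by Kim, Song and Vondraček [KSV1, KSV2]. Biočić [Bi] used the same method for subordinate Brownian motions.

Among later results, Ros-Oton and Serra [RS] proved Hölder continuity of the ratio for operators with measurable kernels in Lipschitz domains, by an iteration over scales. Cao and Chen [CC] extended the uniform boundary Harnack inequality itself to many more processes.

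All proofs of the existence of limits in arbitrary open sets that I know follow [BKK08], and the shortest is that of [JK]. It consists of:

- a comparison of mean exit times at different scales (Lemma 4.1);
- upper and lower bounds for the ratio of the near and far parts of a harmonic function (Lemma 4.3);
- an argument for inaccessible points, where the far part dominates (Section 4.2);
- a different argument for accessible points, where the near part dominates, based on an oscillation reduction lemma (Section 4.3).

At inaccessible points, both [JK] and [KSV2] assume (ii).

The difficulty is that $f-ag$ may be nonnegative near $x_0$ but negative elsewhere, so that (H) does not apply to it. We deal with this in two steps.

1. We replace the far values of $f-ag$ by their mean. If this mean is positive, the resulting harmonic function is nonnegative everywhere and is comparable to $f-ag$ near $x_0$. It never matters which of the near and far parts is larger.
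2. We choose $a$ just below the lower limits of *both* ratios in Theorem 1. This makes the mean positive, and it gives the existence and the equality of the two limits at once.

None of the four components listed above is needed. The removal of (ii)–(iv) from the theorem also appears to be new. Two ideas are borrowed. The splitting into near and far parts goes back to Bogdan [B97, B99]. Subtracting an almost extremal multiple of $g$ is the classical way to deduce Liouville's theorem from Harnack's inequality.

Section 3 contains the whole proof of Theorem 1. Section 4 recovers the supplements given in [JK, Remarks 3.3 and 3.4]. We do not revisit the application to Martin representation made in [JK].

## 3. Proof of Theorem 1

From now on $C$ is a constant for which (H) holds at $x_0$ for all $r$, as provided by (v). All radii $r,s$ are smaller than $\min(R,R_0)$.

**Lemma 2.** *Suppose that $D_s\neq\varnothing$. Let $u\ge0$ be finite, with $P_ru\le u$ for all $r<s$; for example, $u\in\mathcal H_R$ or $u=1$. Then $M_su<\infty$, and $N_su(z)\to M_su$ as $z\to x_0$.*

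*Proof.* Take $r<s$ and $x\in D_r$. By (IW) and (C),
$$
u(x)\ge c(x_0,r,s)^{-1}\,\mathbf E_x\tau_r\cdot M_su,
$$
so $M_su<\infty$. Under (ii) the convergence is now immediate. The next paragraph is needed only to dispense with (ii).

Let $V=\{y:d(x_0,y)>s/2\}$, with the measure $\mu(dy)=\nu(x_0,y)\,m(dy)$. By (C), the functionals $\Lambda_zv=\int_Vv(y)\nu(z,y)\,m(dy)$, $z\in B_{s/4}$, are uniformly bounded on $L^1(V,\mu)$. The functions $\varphi$ from (B) with compact support in $V$ span a dense subspace, because they approximate indicators of compact sets. For these, (1) shows that $\Lambda_z\varphi=\mathcal A\varphi(z)$, which is continuous in $z$. Hence $\Lambda_zv\to\Lambda_{x_0}v$ for every $v\in L^1(V,\mu)$. Take $v=u\mathbf 1_{B_s^c}$. ∎

**Lemma 3 (boundary Harnack inequality for signed functions).** *Suppose that $D_s\ne\varnothing$. Let $h$ be a linear combination of functions in $\mathcal H_R$ such that $h\ge0$ on $B_s$ and $M_sh>0$. Then, for all sufficiently small $r$,*
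$$
h(x)\approx_{4C}\mathbf E_x\tau_{2r}\cdot M_{3r}h,\qquad x\in D_r. \tag{2}
$$

*Proof.* Let $\lambda=M_sh/M_s1>0$ be the mean of $h$ outside $B_s$. By Lemma 2, both $N_sh$ and $\lambda N_s1$ tend to $M_sh>0$ at $x_0$. So for all sufficiently small $r<s/4$,
$$
N_sh\approx_2\lambda N_s1\quad\text{on }B_{4r}. \tag{3}
$$
Fix any $r<s/4$ satisfying (3), and put
$$
u=P_{4r}\big(h\mathbf 1_{B_s}+\lambda\mathbf 1_{B_s^c}\big)\ge0 .
$$
By (IW), for $x\in B_s$,
$$
\begin{aligned}
h(x)&=P_{4r}(h\mathbf 1_{B_s})(x)+\mathbf E_x\int_0^{\tau_{4r}}N_sh(X_t)\,dt,\\
u(x)&=P_{4r}(h\mathbf 1_{B_s})(x)+\mathbf E_x\int_0^{\tau_{4r}}\lambda N_s1(X_t)\,dt .
\end{aligned} \tag{4}
$$
The common first term is nonnegative, so (3) gives $h\approx_2u$ on $B_s$. Outside $B_s$ we have $u=\lambda$, so $M_su=M_sh$. Adding the integrals over $B_s\setminus B_{3r}$, we get $M_{3r}u\approx_2M_{3r}h$. By construction $u\in\mathcal H_{4r}$, and (H) applied to $u$ gives (2). ∎

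**Proof of Theorem 1.** Suppose that $f(x)=0$ for some $x\in D_R$. Then (H), applied in small balls centred at $x$, gives $f=0$ almost everywhere. Applied at the other points of $D_R$, it then gives $f=0$ on $D_R$, which is excluded. So $f>0$ on $D_R$, and likewise $g>0$.

By (H), $M_rf$ and $M_rg$ are finite and positive for small $r$. Put $q(r)=M_rf/M_rg$ and
$$
\ell=\lim_{r\to0}\inf_{D_r}\frac fg,\qquad 
L=\lim_{r\to0}\sup_{D_r}\frac fg,\qquad 
\underline q=\liminf_{r\to0}q(r),\qquad 
\overline q=\limsup_{r\to0}q(r).
$$
Using (H) at one fixed radius, we see that $0<\ell\le L<\infty$.

Let $b=\min(\ell,\underline q)$ and take any $a<b$. If $s$ is small enough, then $f/g>a$ on $D_s$ and $q(s)>a$. Therefore Lemma 3 applies to $h=f-ag$. Divide (2) by the estimate (H) for $g$. With $K=4C^2$, we obtain for all small $r$
$$
\frac{f(x)}{g(x)}-a\ \approx_K\ q(3r)-a,\qquad x\in D_r .
$$
Letting $r\to0$ gives $L-a\le K(\underline q-a)$ and $\overline q-a\le K(\ell-a)$. Since $K$ does not depend on $a$, we may let $a\uparrow b$. This yields
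$$
0\le \ell-b\le L-b\le K(\underline q-b)\le K(\overline q-b)\le K^2(\ell-b).
$$
By the definition of $b$, one of $\ell-b$ and $\underline q-b$ is zero. Hence every term in this chain is zero, and $\ell=L=\underline q=\overline q$. ∎

## 4. Supplements

### 4.1. Uniformity in the set and in the functions

Under (ii), the convergence is uniform in $D$, $f$ and $g$ [JK, Remark 3.4]. The proof sketched there uses a dichotomy along a long sequence of radii. With Lemma 3, two radii suffice. As in that proof, (ii) is used for every small $s$.

**Proposition 4.** *Assume (i), (ii) and (v), and fix $x_0$ and $R$. Let $\omega(r)$ be the supremum of*
$$
\frac{\sup_{D_r}(f/g)}{\inf_{D_r}(f/g)}-1
$$
*over all open $D$ with $D_r\neq\varnothing$ and all $f,g\in\mathcal H_R$ that are positive on $D_R$. Then $\omega(r)\to0$ as $r\to0$.*

*Proof.* We may assume that $R<R_0$. On $(0,R/4]$ the function $\omega$ is nondecreasing, and $\omega\le C^4$ by (H). Fix $s\le R/4$ and $\varepsilon\in(0,1)$. By (ii), choose $r<s/4$ with $c(x_0,4r,s)\le1+\varepsilon/6$.

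Take $D,f,g$ as in the definition of $\omega(r)$. Exchanging $f$ and $g$ does not change the quantity to be estimated, so we may assume that
$$
q(s)\ge a:=\inf_{D_s}(f/g).
$$
Indeed, if this fails, then $1/q(s)>\sup_{D_s}(g/f)$.

The function $h=f-(1-\varepsilon)ag$ is nonnegative on $B_s$. Since $aM_sg\le M_sf$, it satisfies $M_sh\ge\varepsilon M_sf>0$ and $M_s|h|\le2M_sf$. With $\lambda=M_sh/M_s1$, we therefore have on $B_{4r}$
$$
|N_sh-M_sh|\le\tfrac\varepsilon6M_s|h|\le\tfrac13M_sh,
\qquad
|\lambda N_s1-M_sh|\le\tfrac13M_sh .
$$
So (3) holds for this $r$, and hence so does (2). Dividing by (H) for $g$ gives $\inf_{D_r}(h/g)\ge K^{-2}\sup_{D_r}(h/g)$. Thus
$$
\sup_{D_r}\frac fg-\inf_{D_r}\frac fg
=\sup_{D_r}\frac hg-\inf_{D_r}\frac hg
\le(1-K^{-2})\sup_{D_s}\frac hg
\le(1-K^{-2})\,a\,(\omega(s)+\varepsilon).
$$
Divide by $\inf_{D_r}(f/g)\ge a$ and take the supremum over $D,f,g$. We get
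$$
\omega(0+)\le\omega(r)\le(1-K^{-2})(\omega(s)+\varepsilon).
$$
Letting $s,\varepsilon\to0$ shows that $\omega(0+)=0$. ∎

### 4.2. The mean exit time as denominator

The next statement is [JK, Remark 3.3], again without (ii)–(iv).

**Proposition 5.** *In the setting of Theorem 1, suppose that $w(x)=\mathbf E_x\tau_R$ is finite, as it is when $R<R_0$. Then*
$$
\lim_{D\ni x\to x_0}\frac{f(x)}{w(x)}=\lim_{r\to0}\frac{M_rf}{1+M_rw}\in(0,\infty).
$$

*Proof.* By the strong Markov property, $w(x)=\mathbf E_x\tau_r+P_rw(x)$. In particular, Lemma 2 applies to $w$. For $h=\alpha f+\beta w$, put $N_s'h=\beta+N_sh$ and $M_s'h=\beta+M_sh$. The first line of (4) then holds with $N_s'h$ in place of $N_sh$. So Lemma 3 and its proof remain valid with $N_sh$, $M_sh$ and $M_{3r}h$ replaced by their primed versions. The expressions involving $1$ and $u$ are unchanged.

Taking $h=w$ gives $w(x)\approx_{4C}\mathbf E_x\tau_{2r}\cdot M'_{3r}w$ on $D_r$ for small $r$. Use this in place of (H) for $g$ in the proof of Theorem 1, with $q(r)=M_rf/M_r'w$ and $K=16C^2$. ∎

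### 4.3. An example where (ii) fails

Consider a symmetric $\alpha$-stable process in $\mathbb R^n$, with $n\ge2$ and $0<\alpha<2$. Let its Lévy density be $k(y/|y|)|y|^{-n-\alpha}$, where $k$ is even, measurable and bounded between two positive constants.

Assumption (A) follows from symmetry and the existence of transition densities. Assumption (B) holds with functions in $C_c^\infty$, and (C) is clear. Assumption (D) follows by integrating in $t$ the bound $p_t(x,y)\le c\min(t^{-n/\alpha},t|x-y|^{-n-\alpha})$ of [CK]. Finally, (v) follows by scaling.

So Theorem 1 applies at every boundary point of every open set. Condition (ii) fails, for instance, when $k=2$ on two small opposite spherical caps and $k=1$ elsewhere. Theorem 1 is therefore strictly more general than [JK, Theorem 3.1].
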